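# The seven smoothings of the octahedral intersection of ellipsoids are the seven graphs on four vertices with at most three edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artal Bartolo, López de Medrano and Lozano showed that the singular intersection of ellipsoids associated with the octahedron has seven types of smoothings, with orbits of sizes 2, 4, 4, 6, 12, 12 and 24. Their proof rests on a census of polyhedra and a computer calculation. We give a short proof that uses neither. A smoothing is a graph on four labelled vertices, and the central symmetry exchanges graphs with $e$ and $6-e$ edges. The same description gives the flips between the types and the five resulting 3-manifolds.

## 1. Introduction

### Setting

Let $V=\{\pm1\}^3$ be the vertex set of the cube $C$. For a linear map $A:\mathbb R^V\to\mathbb R^4$, put
$$P(A)=\Big\{r\in\ker A:\ r_v\ge0,\ \sum r_v=1\Big\},\qquad Z(A)=\{x\in\mathbb R^V:(x_v^2)_{v}\in P(A)\}.$$
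Then $Z(A)$ is an intersection of coaxial ellipsoids. The map $A$ is *weakly hyperbolic* if no point of $P(A)$ has four or more zero coordinates. This is the usual transversality condition for $Z(A)$.

Fix $A^0$ whose kernel is the space of affine functions on $V$. The formula $r_v=(1-\langle v,y\rangle)/8$ identifies $P(A^0)$ with the regular octahedron $\{y:\langle v,y\rangle\le1\text{ for all }v\}$. This is the model of [1, §5.1]: the four equations there express the values of an affine function on $V$ in terms of its values at one vertex and the three neighbours of that vertex.

A *smoothing* is a local connected component, at $A^0$, of the set of weakly hyperbolic maps. In the polyhedron $P(A)$ of a smoothing, an edge is *red* if it is new, that is, if its two faces share no edge in the octahedron. The *type* of the smoothing is the combinatorial type of the pair (polyhedron, red edges). The symmetry group $\Gamma$ of the octahedron permutes the coordinates and preserves $\ker A^0$, so it acts on the smoothings.

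**Theorem.** *There are 64 smoothings. They have exactly seven types, and each type is one $\Gamma$-orbit. The types correspond to the graphs $G$ on $\{1,2,3,4\}$ with at most three edges, up to isomorphism, as follows.*

| Edges of $G$ | Sizes of the faces | Pair in [1, Figure 17] | Orbit size |
|---|---|---|---|
| none | 3,3,3,3,6,6,6,6 | (c) truncated tetrahedron | 2 |
| 12 | 3,3,4,4,5,5,6,6 | (a) | 12 |
| 12, 13 | 3,4,4,4,5,5,5,6 | (b) scutoid | 24 |
| 12, 34 | 4,4,4,4,5,5,5,5 | (f) gyrobipentaprism | 6 |
| 12, 13, 23 (triangle) | 3,3,5,5,5,5,5,5 | (d) Dürer solid | 4 |
| 12, 13, 14 (star) | 4,4,4,4,4,4,6,6 | (e) hexagonal prism | 4 |
| 12, 23, 34 (path) | 4,4,4,4,5,5,5,5 | (g) gyrobipentaprism | 12 |

### Previous work

Apart from its first column, this is [1, Theorem 5.6], in the numbering of the arXiv version. The argument there quotes the census of the 14 simple polyhedra with eight faces and refers to a SageMath repository for the details. The sequel [2] treats vertices of higher valence.

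In mesh generation, Pellerin, Verhetsel and Remacle [6, §3.2] state, with a figure, that the boundary of a hexahedron has seven triangulations up to isomorphism. This is the dual form of the count. Burnside's lemma would also give the number of orbits, but not their representatives or sizes.

The five manifolds are determined in [1, §§5.5–5.6], using the truncation theorem of Gitler and López de Medrano [5]. Erokhovets [4] describes the geometric decomposition of such manifolds for all simple 3-polytopes.

### What is new

The contribution is the indexing by graphs and the proof it gives. Section 2 replaces both the census and the computation. Section 3 proves that the smoothings are exactly the $2^6$ independent local choices, so no lemma of [1] is assumed. Section 4 matches our list with the published pictures. Section 5, which is not needed for the Theorem, recovers the flips and the manifolds.

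Recording the resolutions of a 4-valent plane graph by a checkerboard graph is a classical device, going back to Tait's work on knot diagrams. We also use polarity of convex polytopes and Whitney's theorem [7] that the faces of a 3-connected plane graph are determined by the graph.

## 2. The seven triangulated cubes

A *triangulated cube* is $\partial C$ with one red diagonal drawn in each face. Section 3 shows that these are the duals of the smoothings.

Call a vertex of $C$ *even* if the product of its coordinates is $1$, and *odd* otherwise. Name the even vertices $1,2,3,4$, and write $i'$ for the odd vertex opposite to $i$. The edges of $C$ are the pairs $ij'$ with $i\ne j$.

An automorphism of this connected bipartite graph preserves or exchanges the two parity classes, and it permutes the pairs $\{i,i'\}$. So the automorphism group is $S_4\times\{\pm1\}$. This is $\Gamma$: the first factor consists of the symmetries of the tetrahedron $1234$, and $-1$ is the central symmetry. An isomorphism of triangulated cubes that preserves red edges is an automorphism of the graph of $C$. Hence **isomorphism classes of triangulated cubes are $\Gamma$-orbits**.

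Each face of $C$ has an even diagonal $ij$ and an odd diagonal $k'l'$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Each pair $ij$ occurs in exactly one face. So triangulated cubes correspond bijectively to graphs $G$ on $\{1,2,3,4\}$:
$$T(G):\qquad\text{draw } ij \text{ if } ij\in G,\quad\text{and draw } k'l' \text{ otherwise.}\tag{1}$$

The group $S_4$ acts by relabelling $G$. The central symmetry replaces $G$ by
$$G^*=\{kl:\ ij\notin G\}.$$
Suppose $G$ has $e$ edges and degrees $d_1,\dots,d_4$. Of the three pairs that avoid $i$, exactly $e-d_i$ lie in $G$. Therefore $G^*$ has
$$e^*=6-e,\qquad d_i^*=d_i+3-e.\tag{2}$$

By (2), every orbit contains a graph with $e\le3$. The graphs with $e\le 3$, and their numbers of labelled copies, are:

- $e=0$: the empty graph (1);
- $e=1$: one edge (6);
- $e=2$: two adjacent edges (12), two disjoint edges (3);
- $e=3$: the triangle (4), the star (4), the path (12).

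The orbit of $G$ consists of the copies of $G$ and the equally many copies of $G^*$.

If $e<3$, then $G^*$ has more than three edges. The orbit therefore contains no other graph of the list, and its size is twice the number shown. This gives $2,12,24,6$.

If $e=3$, then $G^*$ has the same degrees as $G$, by (2). Degrees distinguish the triangle, the star and the path, so $G^*\cong G$. The orbit size is the number shown, which gives $4,4,12$.

Thus there are exactly seven orbits, of the stated sizes. In $T(G)$, the vertices $i$ and $i'$ have degrees $3+d_i$ and $6-e+d_i$. These are the face sizes in the table.

## 3. Smoothings are triangulated cubes

**Lemma.** *Sending a smoothing to the dual of its polyhedron, with the face $r_v=0$ labelled by $v$, is a $\Gamma$-equivariant bijection from smoothings to triangulated cubes. Red edges correspond to red diagonals.*

*Proof.* **Changing $A$ amounts to moving the even vertices.** The odd vertices are affinely independent. So the odd coordinates of any $r\in\mathbb R^V$ can be written uniquely as $r_v=s-\langle v,y\rangle$, with $(s,y)\in\mathbb R\times\mathbb R^3$. For the same reason, the block $A_{\rm even}$ of even columns is invertible at $A^0$, and hence nearby. Solving $Ar=0$ for the even coordinates gives
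$$r_v=b_v\,(s-\langle q_v,y\rangle)\qquad(v\text{ even}),$$
with $b_v$ near $1$ and $q_v$ near $v$. The data $(A_{\rm even},b,q)$ determine $A$ and can be varied freely, so they are local coordinates at $A^0$.

Put $q_v=v$ for odd $v$, and let $D$ be the convex hull of the eight points $q_v$. The cone over $P(A)$ is given by $\langle q_v,y\rangle\le s$ for all $v$. This is the cone over the polar of $D$. Hence $P(A)$ is dual to $D$, and $A$ is weakly hyperbolic exactly when no supporting plane of $D$ contains four of the $q_v$.

**Each face folds along a diagonal.** For $A$ near $A^0$, the points $q_v$ on a supporting plane of $D$ all come from one face of $C$, because a limit of such planes supports $C$.

Fix a face $f$ of $C$, and measure height along its outward unit normal $n_f$. A plane through three of the points of $f$ has the four points not from $f$ strictly below it. So it supports $D$ exactly when the fourth point of $f$ is not above it.

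Seen along $n_f$, the two displaced diagonals of $f$ still cross. Let $h_f(A)$ be the height of the even diagonal above the odd one at the crossing. It is a smooth function of $A$.

- If $h_f=0$, the four points are coplanar and span a facet of $D$.
- If $h_f\ne0$, the facets spanned by points of $f$ are the two triangles containing the higher diagonal.

So $A$ is weakly hyperbolic exactly when all six $h_f$ are nonzero. In that case $\partial D$ is the triangulated cube selected by their signs.

**The six folds are independent.** For small $t=(t_f)\in\mathbb R^6$, keep $A_{\rm even}$ and $b$ at their initial values and set
$$q_v=v+\sum_{f\ni v}t_f\,n_f\qquad(v\text{ even}).$$
The three normals at a vertex are orthogonal. So the even diagonal of $f$ lies at height $1+t_f$ and the odd one at height $1$, which gives $h_f=t_f$.

Thus $h=(h_f)$ has a smooth section through $A^0$ and is a submersion there. In local coordinates that include the $h_f$, the weakly hyperbolic maps form the complement of six coordinate hyperplanes. This complement has one component for each choice of signs, which proves the bijection. Equivariance and the statement about red edges follow from the labelling by $V$. ∎

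## 4. Comparison with the published pictures

Only the third column of the table remains to be checked.

In each picture of [1, Figure 17], every vertex lies on one red edge, and each of the eight faces has three other edges. Deleting the red edges from the dual therefore leaves a simple cubic graph on eight vertices that divides the sphere into quadrilaterals. Such a graph is bipartite, so it is $K_{4,4}$ minus a perfect matching, which is the graph of $C$. By Whitney's theorem, each picture is dual to a triangulated cube.

The face sizes identify (a)–(e). In (f), every red edge separates faces of equal size, as it does for $G=\{12,34\}$. In (g), some red edge separates a quadrilateral from a pentagon, as the edge $12$ does for the path. This completes the proof of the Theorem. ∎

## 5. The flips and the five manifolds

### Flips

Crossing a wall $h_f=0$, called a *flip* in [1], adds or deletes one edge of $G$. When $e=3$ we have $G^*\cong G$, so the three additions give the same types as the three deletions. The six flips of each type can now be read off:

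| Type | Results of its six flips |
|---|---|
| (c) empty | 6 × (a) |
| (a) one edge | (c), 4 × (b), (f) |
| (b) adjacent edges | 2 × (a), (d), (e), 2 × (g) |
| (f) disjoint edges | 2 × (a), 4 × (g) |
| (d) triangle | 6 × (b) |
| (e) star | 6 × (b) |
| (g) path | 4 × (b), 2 × (f) |

This is the decorated graph of [1, Figure 18].

### Manifolds

Let $\Sigma_g$ be the closed orientable surface of genus $g$, and let $F$ be a torus with four holes. Write $H=S^2\times S^1$, and write $kM$ for the connected sum of $k$ copies of $M$.

**Corollary** (cf. [1, §§5.5–5.6]). *Up to homeomorphism, the smoothings give exactly five manifolds:*

| Type | $Z(A)$ | First Betti number |
|---|---|---|
| (c) | $49H$ | 49 |
| (a), (d) | $4(S^1)^3\ \#\ 29H$ | 41 |
| (b) | $2(\Sigma_5\times S^1)\ \#\ 15H$ | 37 |
| (e) | $\Sigma_{17}\times S^1$ | 35 |
| (f), (g) | $\partial(F\times F)$ | 31 |

*Proof.* We use the standard cubical model [3]. For a simplicial complex $K$ on a set $W$, let
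$$R_K=\{x\in[-1,1]^W:\ \{w:|x_w|<1\}\text{ is empty or a simplex of }K\}.$$
Suppose $K$ is dual to a simple polyhedron $P$. Cutting $P$ into one cube per vertex identifies it with $R_K\cap[0,1]^W$, with the face $w$ lying in $x_w=0$. Reflecting in the coordinate hyperplanes gives $Z(A)\cong R_{T(G)}$.

The definition gives $R_{K*L}=R_K\times R_L$ for joins, and $R_{K\cup L}=R_K\cup R_L$ for complexes on the same set. We need three consequences.

*Bipyramids.* For an $m$-cycle, $R_K$ is a closed connected surface made of $2^m$ polygons, one in each orthant. Orienting them according to the parity of the orthant orients the surface. Its Euler characteristic is $2^m-m2^{m-1}+m2^{m-2}$. So the bipyramids over cycles of lengths $4,5,6$ give $(S^1)^3$, $\Sigma_5\times S^1$ and $\Sigma_{17}\times S^1$.

*Stacking* (the 3-dimensional case of [5, Theorem 2.1]). Let $K$ be a 2-sphere with $n$ vertices, and subdivide one triangle by a new vertex. Removing the triangle removes $2^{n-3}$ open cubes with disjoint closures from $R_K$. The new space consists of two copies of what remains, with corresponding boundary spheres joined by cylinders. It is therefore
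$$2R_K\ \#\ (2^{n-3}-1)H.$$
Orientations do not matter, since a coordinate reflection reverses the orientation of $R_K$.

*Two paths.* A path $I$ on four vertices is a 4-cycle minus an edge. So $R_I$ is a torus minus four open squares, that is, $R_I=F$. Its boundary is $R_{\partial I}$, where $\partial I$ consists of the two ends and is regarded as a complex on all four vertices. For two such paths $I,J$, the sphere $\partial(I*J)=(\partial I*J)\cup(I*\partial J)$ therefore gives
$$(\partial F\times F)\cup(F\times\partial F)=\partial(F\times F).$$

For the representatives in the Theorem, rule (1) yields the following descriptions. By Whitney's theorem, each is checked by comparing the 18 edges.

| Type | $T(G)$ |
|---|---|
| (c) | tetrahedron $1'2'3'4'$, with $1,2,3,4$ stacked |
| (a) | bipyramid with poles $3',4'$ over $(1,2,1',2')$, with $3,4$ stacked |
| (d) | bipyramid with poles $3,3'$ over $(1,2,1',2')$, with $4,4'$ stacked |
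| (b) | bipyramid with poles $1,1'$ over $(2,4',3,2',3')$, with $4$ stacked |
| (e) | bipyramid with poles $1,1'$ over $(2,3',4,2',3,4')$ |
| (f) | $\partial(I*J)$ with $I=(2',1,2,1')$, $J=(4',3,4,3')$ |
| (g) | $\partial(I*J)$ with $I=(3',1,4',3)$, $J=(2',4,1',2)$ |

In particular, (f) and (g) have the same polyhedron, so exactly six polyhedra occur.

The boundary of the tetrahedron gives $S^3$, and four stackings give successively $1,5,17,49$ copies of $H$. In (a) and (d), the two stackings give $7$ and then $29$ copies. In (b), one stacking gives $15$. This identifies all the manifolds.

The first four Betti numbers are immediate. For the last, put $X=F\times F$ and use rational coefficients. Since $F$ retracts to a graph with $b_1=5$, we have $b_1(X)=10$, $b_2(X)=25$ and $H_1(X,\partial X)\cong H^3(X)=0$. Up to sign, the intersection form of $X$ is the tensor square of that of $F$, so it has rank $2\cdot2=4$. The exact sequence
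$$H_2(X)\to H_2(X,\partial X)\to H_1(\partial X)\to H_1(X)\to0$$
gives $b_1(\partial X)=(25-4)+10=31$. The five Betti numbers differ, so the five manifolds are distinct. ∎

The manifold $\partial(F\times F)$ consists of four copies of $S^1\times F$ and four of $F\times S^1$, glued in the pattern $K_{4,4}$ with fibres and sections exchanged. It is the graph manifold of [1, §5.6].
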